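\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\bigE}[1]{\operatorname{E}\bigl[#1\bigr]}
\newcommand{\rt}{\tilde{\rho}}

\begin{document}

\title{Encoding Tasks with a Single Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random task is assigned one of $M$ descriptions, and every task with
that description is carried out. Bunte and Lapidoth bounded the least
possible $\rho$-th moment of the number of tasks carried out in terms of
the R\'enyi entropy of order $1/(1+\rho)$. A short, self-contained proof
of their theorem is given. In place of a recursively built partition it
uses an explicit encoder, the integer part of a cumulative sum minus a
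logarithm, whose analysis consists of two applications of the inequality
$t-\ln t\geq 1$. The upper bound also improves: for a set of $N$ tasks,
the effective number of descriptions rises from $(M-\log_2 N-2)/4$ to
$(M-\ln N)/2$. The same improvement holds under mismatch and with
side-information.
\end{abstract}

\begin{IEEEkeywords}
Partitions, R\'enyi entropy, source coding, task encoding.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

Let $X$ be a random task with probability mass function (PMF) $P$ on a
finite set $\set{X}$. An encoder
\begin{equation}
f\colon\set{X}\to\{1,\ldots,M\}
\end{equation}
gives each task one of $M$ descriptions. Someone who is told only $f(x)$
makes sure that $x$ gets done by carrying out all
\begin{equation}
L_f(x)=\card{\{x'\in\set{X}: f(x')=f(x)\}}
\end{equation}
tasks with this description. Bunte and Lapidoth~\cite{bunte} asked how
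small the $\rho$-th moment of $L_f(X)$ can be made, where $\rho>0$. They
found that the answer is governed by the R\'enyi entropy of order
$\rt=1/(1+\rho)$,
\begin{equation}
\label{eq:renyi}
H_{\rt}(X)=\frac{1+\rho}{\rho}\log\sum_{x\in\set{X}}P(x)^{\rt}.
\end{equation}
Here $\log$ is the binary logarithm, and $\ln$ will be the natural one.
We give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}
\label{thm:oneshot}
Fix $\rho>0$ and a random task $X$ in a finite set~$\set{X}$.
\begin{enumerate}
\item Every encoder $f$ with $M\geq1$ descriptions satisfies
\begin{equation}
\label{eq:lb}
\bigE{L_f(X)^\rho}\geq 2^{\rho(H_{\rt}(X)-\log M)}.
\end{equation}
\item If the integer $M$ exceeds $\ln\card{\set{X}}$, then some encoder
$f$ with $M$ descriptions satisfies
\begin{equation}
\label{eq:ub}
\bigE{L_f(X)^\rho}<1+2^{\rho(H_{\rt}(X)-\log\widehat{M})},
\end{equation}
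where $\widehat{M}=(M-\ln\card{\set{X}})/2$.
\end{enumerate}
\end{theorem}

The original statement~\cite[Theorem~I.1]{bunte} has the same first part.
Its second part assumes $M>\log\card{\set{X}}+2$ and has
$\widetilde{M}=(M-\log\card{\set{X}}-2)/4$ in place of $\widehat{M}$.
Since $\ln\card{\set{X}}\leq\log\card{\set{X}}$, our hypothesis is weaker
and $\widehat{M}>2\widetilde{M}$. Theorem~\ref{thm:oneshot} therefore
contains the original. It also yields the coding theorem for sequences
of tasks~\cite[Theorem~I.2]{bunte}, by the same deduction as
in~\cite{bunte}.

\begin{theorem}
\label{thm:rate}
Fix $\rho>0$, a rate $R\geq0$, and an arbitrary source
$\{X_i\}_{i=1}^\infty$ on a finite alphabet $\set{X}$. Consider encoders
$f_n$ for $X^n=(X_1,\ldots,X_n)$ with $\lfloor 2^{nR}\rfloor$
descriptions.
\begin{enumerate}
\item When $R>\limsup_{n\to\infty}H_{\rt}(X^n)/n$, some sequence of
encoders has $\bigE{L_{f_n}(X^n)^\rho}\to1$.
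\item When $R<\liminf_{n\to\infty}H_{\rt}(X^n)/n$, every sequence of
encoders has $\bigE{L_{f_n}(X^n)^\rho}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:oneshot} to $X^n$. In the first case $R>0$, so
$\widehat{M}=(\lfloor2^{nR}\rfloor-n\ln\card{\set{X}})/2\geq2^{nR-2}$ for
all large $n$. By~\eqref{eq:ub}, suitable encoders then satisfy
\begin{equation}
1\leq\bigE{L_{f_n}(X^n)^\rho}<1+2^{\rho(H_{\rt}(X^n)-nR+2)}\to1.
\end{equation}
In the second case, \eqref{eq:lb} bounds the moment from below by
$2^{\rho(H_{\rt}(X^n)-nR)}$, which diverges.
\end{proof}

The difficulty in Theorem~\ref{thm:oneshot} lies in the upper bound,
where $\set{X}$ must be split into few subsets while each task limits the
size of its own subset. In~\cite[Proposition~III.2 and Appendix~A]{bunte}
the subsets are built recursively, with special rules for the first and
the last. To count them, they are divided into two families according to
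whether the size limits within a subset vary by more than a chosen
factor. One family is bounded by a geometric growth argument and the
other by a sum of reciprocals.

The present proof has no recursion, no families of subsets, and no factor
to choose. It gives the tasks nonincreasing weights $w(1),w(2),\ldots$
and sets
\begin{equation}
\label{eq:formula}
f(x)=\bigl\lfloor w(1)+\cdots+w(x)-\ln w(x)\bigr\rfloor.
\end{equation}
The number of descriptions can be read off this formula, and one
inequality bounds the number of tasks per description.

The partition result of~\cite{bunte} is quoted in later work, including
the unified treatment of guessing, coding, and task partitioning
in~\cite{kumar} and the distributed problem in~\cite{distributed}.
Bracher, Hof, and Lapidoth~\cite{bracher} gave another proof of
Theorem~\ref{thm:rate} by converting guessing strategies into encoders.
Their conversion loses a factor logarithmic in $\card{\set{X}}$, and for
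the one-shot bound they cite~\cite{bunte}. Exactly optimal encoders are
the subject of~\cite{optimal}, which we know only through the account
in~\cite{bracher}.

To our knowledge, the encoder~\eqref{eq:formula} and its analysis are
new. The other ingredients are not. The converse is the H\"older argument
of~\cite{bunte}, which follows Arikan~\cite{arikan}. Aiming for subset
sizes proportional to $P(x)^{-\rt}$ and capped at $\card{\set{X}}$, and
the final passage from sizes to moments, are also from~\cite{bunte}; the
tilted PMF goes back to Campbell~\cite{campbell}. Coding by cumulative
sums of sorted probabilities is due to Shannon~\cite{shannon}, and a
logarithmic overhead for grouping sorted items is familiar from bin
packing~\cite{karmarkar}.

Section~\ref{sec:notation} records two elementary facts.
Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:oneshot}, and Section~\ref{sec:extensions} carries the
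improved bound over to mismatch and side-information.

\section{Notation and Preliminaries}
\label{sec:notation}

We put $N=\card{\set{X}}$ and shorten $L_f$ to $L$. With
$S=\sum_{x}P(x)^{\rt}$, the definition~\eqref{eq:renyi} reads
\begin{equation}
\label{eq:S}
2^{\rho H_{\rt}(X)}=S^{1+\rho}.
\end{equation}
The standard bound $\ln t\leq t-1$ will be used in the form
\begin{equation}
\label{eq:log}
t-\ln t\geq1,\quad t>0.
\end{equation}

\section{Proof of Theorem~\ref{thm:oneshot}}
\label{sec:proof}

\subsection{The Lower Bound (Converse)}

Each description in use contributes exactly one to $\sum_x1/L(x)$, so
this sum is at most $M$. By H\"older's Inequality,
\begin{align}
S&=\sum_{x\in\set{X}}\bigl(P(x)L(x)^\rho\bigr)^{\frac{1}{1+\rho}}
\Bigl(\frac{1}{L(x)}\Bigr)^{\frac{\rho}{1+\rho}}\\
&\leq\bigE{L(X)^\rho}^{\frac{1}{1+\rho}}M^{\frac{\rho}{1+\rho}}.
\end{align}
Raising to the power $1+\rho$ and using~\eqref{eq:S}
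gives~\eqref{eq:lb}.\qed

\subsection{The Upper Bound (Direct Part)}

We first bound $L(x)$ for each individual task.

\begin{proposition}
\label{prop:encoder}
Let $Q$ be a PMF on $\set{X}$, and let $M$ be an integer with
$K=M-\ln N>0$. Then some encoder with $M$ descriptions satisfies
\begin{equation}
\label{eq:pointwise}
\bigl(L(x)-1\bigr)\,KQ(x)<1,\quad x\in\set{X}.
\end{equation}
\end{proposition}

\begin{proof}
Number the tasks $1,\ldots,N$ so that $Q$ is nonincreasing. Define
\begin{align}
w(x)&=\max\{KQ(x),\,1/N\},\\
F(x)&=w(1)+\cdots+w(x)-\ln w(x),
\end{align}
and let $f(x)=\lfloor F(x)\rfloor$.

The weights sum to less than $K+1$, because $w(x)\leq KQ(x)+1/N$ with
strict inequality at $x=1$. Together with~\eqref{eq:log} and
$w(x)\geq1/N$, this gives
\begin{equation}
1\leq w(x)-\ln w(x)\leq F(x)<K+1+\ln N=M+1.
\end{equation}
Thus $f$ takes values in $\{1,\ldots,M\}$.

Now fix $x$, and let $a$ and $b$ be the first and the last task with
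description $f(x)$. Suppose that $b-a\geq1/w(a)$. Since $w$ is
nonincreasing, we would get from~\eqref{eq:log} that
\begin{align}
F(b)-F(a)&\geq(b-a)\,w(b)-\ln\frac{w(b)}{w(a)}\\
&\geq\frac{w(b)}{w(a)}-\ln\frac{w(b)}{w(a)}\geq1.
\end{align}
This is impossible, as $F(a)$ and $F(b)$ have the same integer part.
Hence $(b-a)\,w(a)<1$, and~\eqref{eq:pointwise} follows because
$L(x)-1\leq b-a$ and $KQ(x)\leq w(a)$.
\end{proof}

(The logarithm in $F$ keeps a heavy task from sharing its description
with a long run of light ones. It opens a gap wherever the weight drops,
and the lengths of these gaps telescope.)

Apply Proposition~\ref{prop:encoder} with $Q(x)=P(x)^{\rt}/S$, and note
that $K=2\widehat{M}$. For every $x$ with $P(x)>0$, either $L(x)=1$ or
\begin{equation}
L(x)\leq2\bigl(L(x)-1\bigr)<\frac{1}{\widehat{M}Q(x)}.
\end{equation}
In both cases $L(x)^\rho<1+(\widehat{M}Q(x))^{-\rho}$, so
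\begin{equation}
\label{eq:moment}
\bigE{L(X)^\rho}<1+\widehat{M}^{-\rho}\bigE{Q(X)^{-\rho}}.
\end{equation}
Finally, $1-\rho\rt=\rt$ gives
$\bigE{Q(X)^{-\rho}}=S^\rho\sum_xP(x)^{\rt}=S^{1+\rho}$.
By~\eqref{eq:S}, this turns~\eqref{eq:moment} into~\eqref{eq:ub}.\qed

\medskip
The denominator $2$ in $\widehat{M}$ is the smallest that works for
all~$\rho$. To see this, let $X$ be uniform and $M=N-1$. Two tasks must
share a description, so every encoder has
$\bigE{L(X)^\rho}\geq2^\rho/N$. With a denominator $c\in(0,2)$, the
right-hand side of~\eqref{eq:ub} would be $1+\gamma^\rho$, where
$\gamma=cN/(N-1-\ln N)$. If we fix $N$ so large that $\gamma<2$, this
falls below $2^\rho/N$ for all large~$\rho$.

\section{Mismatch and Side-Information}
\label{sec:extensions}

The one-shot bounds in~\cite[Sections~IV and~VI]{bunte} also hold with
$\widehat{M}$ in place of $\widetilde{M}$, for every integer $M>\ln N$.
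The reductions are those of~\cite{bunte}.

Suppose first that the encoder is designed for a PMF $P'$ that is
positive wherever $P$ is. That is, we use Proposition~\ref{prop:encoder}
with $Q(x)=P'(x)^{\rt}/S'$, where $S'=\sum_xP'(x)^{\rt}$. The derivation
of~\eqref{eq:moment} is unchanged, and now
$\bigE{Q(X)^{-\rho}}=(S')^\rho\bigE{P'(X)^{\rt-1}}$. Hence
\begin{equation}
\bigE{L(X)^\rho}
<1+2^{\rho(H_{\rt}(X)+\Delta_{\rt}(P\|P')-\log\widehat{M})},
\end{equation}
where
\begin{equation}
\Delta_{\rt}(P\|P')
=\log S'+\frac{1}{\rho}\log\bigE{P'(X)^{\rt-1}}-H_{\rt}(X)
\end{equation}
is Sundaresan's divergence~\cite{sundaresan}.

Suppose next that both parties observe a random variable $Y$ with
finitely many values, so that each value $y$ may have its own
encoder~$f_y$. Arimoto's conditional R\'enyi entropy~\cite{arimoto} is
determined by
\begin{equation}
2^{\rho H_{\rt}(X|Y)}
=\sum_{y:P_Y(y)>0}P_Y(y)\,2^{\rho H_{\rt}(X|Y=y)},
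\end{equation}
where $H_{\rt}(X|Y=y)$ is~\eqref{eq:renyi} evaluated for
$P_{X|Y}(\cdot|y)$. Apply Theorem~\ref{thm:oneshot} to each of these
conditional PMFs and average over~$y$. This gives~\eqref{eq:lb}
and~\eqref{eq:ub} with $L_{f_Y}(X)$ and $H_{\rt}(X|Y)$ in place of
$L_f(X)$ and $H_{\rt}(X)$.

\end{document}
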